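\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Def}{\mathrm{Def}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fB}{\mathfrak{B}}

\title[On limits of Lagrangian fibrations]{On limits of Lagrangian fibrations on irreducible symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be an isotropic line bundle on an irreducible symplectic manifold $X$. Matsushita proved that the rational Lagrangian locus in the deformation space of $(X,L)$, if not empty, is the whole movable locus. We give a more elementary proof. The fibration on a nef limit is built directly from the limits of the fibres, so that no abundance theorem and no structure theorem for higher direct images is needed.
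\end{abstract}

\maketitle

\section{Introduction}

The manifolds studied in this note are the following.

\begin{defn}[\cite{Bea83}]
An \emph{irreducible symplectic manifold} is a simply connected compact K\"ahler manifold $X$ such that $H^0(X,\Omega^2_X)$ is spanned by a symplectic form $\sigma$.
\end{defn}

We write $\dim X=2n$ and denote the Beauville--Bogomolov form by $q$. The \emph{positive cone} $\mathcal C_X$ is the component of $\{q>0\}\subset H^{1,1}(X,\mathbb R)$ which contains the K\"ahler cone $\mathcal K_X$. Classes in $\overline{\mathcal K}_X$ are called \emph{nef}. We denote by $\overline{\mathcal{BK}}_X$ the closed \emph{birational K\"ahler cone}. It is the closure of the union of the cones $\phi^*\mathcal K_{X'}$, taken over all bimeromorphic maps $\phi:X\dashrightarrow X'$ to irreducible symplectic manifolds.

By \cite{Mat99}, \cite{Mat01} and \cite{Hwa08}, if $X$ is projective, every nontrivial fibration of $X$ over a smooth projective base is of the following kind.

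\begin{defn}
A \emph{Lagrangian fibration over $\PP^n$} is a surjective morphism $f:X\to\PP^n$ with connected fibres such that $\sigma$ vanishes on the smooth fibres. A line bundle $L$ \emph{defines} this fibration if $L\cong f^*\OO(1)$, that is, if $|L|$ is free and $f$ is its morphism. It \emph{defines a rational Lagrangian fibration over $\PP^n$} if $\phi_*L$ defines a Lagrangian fibration over $\PP^n$ for some bimeromorphic map $\phi:X\dashrightarrow X'$ to an irreducible symplectic manifold.
\end{defn}

Such an $L$ is nontrivial and isotropic, and $c_1(L)\in\overline{\mathcal{BK}}_X$. The converse is the birational form of the SYZ conjecture. Semiampleness of nef isotropic bundles is the subject of the recent preprints \cite{EM26} and \cite{OAI26b}, and the identification of the base is the subject of \cite{OAI26a}. These results lie much deeper than the theorem below, and we do not use them.

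Matsushita approached the conjecture by deforming the pair $(X,L)$. For nontrivial $L$, the universal deformation $\pi:(\fX,\fL)\to\Def(X,L)$ is parametrized by a smooth hypersurface of the Kuranishi space $\Def(X)$, see \cite[(1.14)]{Huy99}. We represent $\Def(X,L)$ by a small polydisc and denote the fibre at $t$ by $(X_t,L_t)$. By the local Torelli theorem \cite{Bea83}, the family is universal at each of its points. We put
\begin{align*}
\Def(X,L)_{\mov}&=\{t \;;\; c_1(L_t)\in\overline{\mathcal{BK}}_{X_t}\},\\
V&=\{t \;;\; L_t\text{ defines a rational Lagrangian fibration over }\PP^n\},\\
V_{\reg}&=\{t \;;\; L_t\text{ defines a Lagrangian fibration over }\PP^n\}.
\end{align*}
The following is \cite[Theorem 1.2]{Mat17}, with a slightly sharper description of $V_{\reg}$.

\begin{theorem}\label{main}
Let $X$ be an irreducible symplectic manifold and $L$ a line bundle with $q(L)=0$. Suppose that $V\neq\emptyset$. Then:
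\begin{itemize}
\item[(1)] $V=\Def(X,L)_{\mov}$.
\item[(2)] $V_{\reg}$ is the set of points $t$ for which $L_t$ is nef, and its complement is a proper closed analytic subset of $\Def(X,L)$. In particular, $V_{\reg}$ is open and dense, and its complement lies in a hypersurface.
\end{itemize}
\end{theorem}

\begin{remark}
Kamenova and Verbitsky \cite[Theorem 3.4]{KV12} showed that $V_{\reg}$ is open and dense if it is not empty. The main difficulty is to show that a nef limit of points of $V_{\reg}$ lies in $V_{\reg}$. For this step \cite{Mat17} uses Nakayama's local freeness theorem \cite{Nak87} and the semiampleness theorem of Kawamata and Fujino \cite{Kaw85}, \cite{Fuj11}. For openness it uses the isomorphism $R^1f_*\OO_X\cong\Omega^1_{\PP^n}$ of \cite{Mat05}. Soldatenkov and Verbitsky \cite{SV25} proved deformation invariance of semiampleness over an arbitrary base. They use the openness theorem of \cite{Mat16}, the global Torelli theorem and the K\"ahler property of degenerate twistor deformations.

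We need none of these results. Openness follows from the Bochner formula. For the limit, we take the closure of the relation of lying in the same fibre. Nefness forces it to be equidimensional, so it defines a fibration. The trace of a vector field shows that the base is smooth, and a degree count shows that $|L|$ is free. This part uses only classical complex geometry and the relation $\alpha^{n+1}=0$ for isotropic classes. To change the birational model we use results of Huybrechts and of Matsushita and Zhang, as \cite{Mat17} does.
\end{remark}

\begin{remark}
The division into openness, limits and change of model is Matsushita's, and Proposition \ref{transfer} is a condensed form of \cite[Section 2]{Mat17}. Several other devices are borrowed. Making a K\"ahler class isotropic by adding a multiple of $c_1(L)$ is familiar from \cite{SY22}. The Bochner argument is that of \cite{Eno93} and \cite{DPS01}. Claim \ref{equi} adapts the negativity lemma \cite[Lemma 3.39]{KM98}. Quotients are constructed through cycle spaces in \cite{Cam81} and, for Lagrangian tori, in \cite{GLR13}. Claim \ref{smooth} rests on the analytic form of Zariski's lemma on derivations (see \cite{Lip65}). The induction in Claim \ref{free} is due to Kobayashi and Ochiai \cite{KO73}.
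\end{remark}

\section{Deformations of birational pairs}

This section contains what we need about birational models. A marking of $X$ is an isometry $\eta$ from $H^2(X,\mathbb Z)$ to a fixed lattice $\Lambda$. Marked manifolds form a non-Hausdorff manifold $\mathfrak M$, on which the period map is a local isomorphism. Two points of $\mathfrak M$ are \emph{inseparable} if they have no disjoint neighbourhoods. We quote two known theorems.

\begin{theorem}\label{huy}
Let $(X,\eta)$ be a marked irreducible symplectic manifold.
\begin{itemize}
\item[(1)] A class in $\overline{\mathcal C}_X$ which is nonnegative on all curves is nef \cite[Proposition 3.2]{Huy03b}.
\item[(2)] If $H^{1,1}(X,\mathbb Q)$ contains a class of positive square, then $X$ is projective \cite[Theorem 2]{Huy03a}.
\item[(3)] Let $\phi:X\dashrightarrow X'$ be a bimeromorphic map of irreducible symplectic manifolds. Then $\phi^*$ is a Hodge isometry on $H^2$, and $(X,\eta)$ and $(X',\eta\circ\phi^*)$ are inseparable \cite[Theorem 2.5, Corollary 2.7]{Huy03b}; see also \cite[Section 3.1]{Mar11}.
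\item[(4)] If $\mathcal K_X=\mathcal C_X$, then no other point of $\mathfrak M$ is inseparable from $(X,\eta)$ \cite[Theorem 2.2 (4)]{Mar11}.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2 and \S 2.1]{MZ13}}]\label{mz}
Let $X$ be a projective irreducible symplectic manifold and $L$ an effective line bundle with $c_1(L)\in\overline{\mathcal{BK}}_X$. Then $\phi_*L$ is nef for some birational map $\phi:X\dashrightarrow X'$ to a projective irreducible symplectic manifold.
\end{theorem}

\begin{lemma}\label{cones}
Let $X$ be an irreducible symplectic manifold.
\begin{itemize}
\item[(1)] If $q\geq0$ on $H^{1,1}(X,\mathbb Q)$, then $\mathcal K_X=\mathcal C_X$.
\item[(2)] If some rational isotropic class $\ell\in\overline{\mathcal C}_X$ is not nef, then $X$ is projective.
\end{itemize}
\end{lemma}

\begin{proof}
Integration over a curve has the form $q(\delta,\cdot)$, where $\delta\in H^{1,1}(X,\mathbb Q)$ pairs positively with K\"ahler classes. In case (1), every such $\delta$ lies in $\overline{\mathcal C}_X$, so it pairs nonnegatively with $\overline{\mathcal C}_X$, and Theorem \ref{huy} (1) applies. In case (2), the same theorem gives a curve with $q(\delta,\ell)<0$. Then $q(\delta-k\ell)>0$ for large $k$, and Theorem \ref{huy} (2) applies.
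\end{proof}

Bimeromorphic pairs have common deformations in the following sense.

\begin{prop}\label{transfer}
Let $\phi:X\dashrightarrow X'$ be a bimeromorphic map of irreducible symplectic manifolds, $L$ a nontrivial isotropic line bundle on $X$, and $L'=\phi_*L$. Let $U\subset\Def(X,L)$ and $U'\subset\Def(X',L')$ be dense open subsets. Then $(X_t,L_t)\cong(X'_{t'},L'_{t'})$ for some $t\in U$ and $t'\in U'$.
\end{prop}

\begin{proof}
Mark $X$ by $\eta$ and $X'$ by $\eta\circ\phi^*$, and put $\ell=\eta(c_1(L))$. After shrinking, the period map identifies both $\Def(X)$ and $\Def(X')$ with one ball $D$. It identifies both $\Def(X,L)$ and $\Def(X',L')$ with $D\cap\ell^\perp$. The two Kuranishi families give sections $i,i':D\to\mathfrak M$ of the period map. The set $N=\{i=i'\}$ is open, and it is not empty by Theorem \ref{huy} (3).

Let $D^\circ\subset D$ be the complement of the countably many hypersurfaces $\delta^\perp$ with $\delta\in\Lambda\setminus\mathbb Q\ell$. It is dense and connected. If $t\in D^\circ\cap\overline N$, then $i(t)$ and $i'(t)$ are inseparable, so they are equal by Lemma \ref{cones} (1) and Theorem \ref{huy} (4). Hence $D^\circ\subset N$.

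Each of the hypersurfaces $\delta^\perp$ is transverse to $\ell^\perp$, because $q$ is nondegenerate on $H^{1,1}$. By Baire's theorem there is a point $t\in D^\circ\cap U\cap U'$. The marked isomorphism $X_t\cong X'_t$ matches the Chern classes of $L_t$ and $L'_t$, and therefore the bundles.
\end{proof}

\section{Proof of Theorem \ref{main}}

We will use the following consequence of Stein factorization three times.
\begin{itemize}
\item[$(*)$] Consider a proper morphism from an irreducible complex space to a connected manifold. If its fibres over some nonempty open set are nonempty and connected, then so are all its fibres.
\end{itemize}
Indeed, the finite part of the factorization has degree one and a normal target.

Our first lemma bounds the dimension of subvarieties on which $L$ is trivial.

\begin{lemma}\label{dimension}
Let $L$ be a nontrivial isotropic line bundle on an irreducible symplectic manifold $X$.
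\begin{itemize}
\item[(1)] Let $\nu:Z\to X$ be a finite morphism from a compact irreducible space. If a positive power of $\nu^*L$ is trivial, then $\dim Z\leq n$.
\item[(2)] Let $f:X\to\PP^n$ be a surjective morphism with connected fibres such that $f^*\OO(1)\cong L$. Then $f$ is a Lagrangian fibration, and all its fibres have pure dimension $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Recall that $\alpha^{n+1}=0$ for every $\alpha\in H^2(X,\mathbb C)$ with $q(\alpha)=0$, see \cite{Ver96} and \cite{Bog96}. (This holds for the symplectic classes of small deformations of $X$, and these fill an open subset of the irreducible quadric $q=0$.)

Let $\ell=c_1(L)$ and let $\omega$ be a K\"ahler class. Since $q$ has signature $(1,b_2-3)$ on $H^{1,1}(X,\mathbb R)$, we have $q(\omega,\ell)\neq0$. So $\omega+c\ell$ is isotropic for some $c\in\mathbb R$, and
\[
\nu^*\omega^{n+1}=\nu^*(\omega+c\ell)^{n+1}=0 .
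\]
As $\int_Z\nu^*\omega^{\dim Z}>0$, we obtain (1), and with it the last assertion of (2).

The class $\ell+z\sigma$ is isotropic for all $z\in\mathbb C$. The linear term of $(\ell+z\sigma)^{n+1}=0$ gives $\ell^n\sigma=0$. A smooth fibre $F$ has class $\ell^n$, so $\int_F\sigma\bar\sigma\omega^{n-2}=0$ if $n\geq2$. This integral is a nonzero multiple of $\|\sigma|_F\|^2$, so $\sigma|_F=0$. For $n=1$ this vanishing is automatic.
\end{proof}

The next lemma allows us to extend sections to nearby fibres.

\begin{lemma}\label{vanishing}
If $L$ defines a Lagrangian fibration $f:X\to\PP^n$, then $H^1(X,L)=0$.
\end{lemma}

\begin{proof}
Fix a K\"ahler form $\omega$. Give $L$ the pull-back of the Fubini--Study metric, with Chern connection $\partial_L+\bar\partial$ and curvature form $\theta\geq0$. Since $K_X$ is trivial, it suffices to show that every $\bar\partial$-harmonic $L$-valued $(2n,1)$-form $u$ is zero. Write $u=\omega\wedge\iota_v\sigma^n$, where $v$ is a smooth section of $T_X\otimes L$. The Bochner--Kodaira--Nakano identity \cite[Chapter VII]{Dem12} gives
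\[
0=\|\partial_L^*u\|^2+\int_X\langle\theta\wedge\Lambda_\omega u,u\rangle\,dV .
\]
The last integrand is a positive multiple of $|df(v)|^2$, so both terms vanish. Now $\partial_L^*=-{*}\bar\partial{*}$, and $*u$ is a nonzero constant multiple of $\iota_v\sigma^n$. Hence $v$ is holomorphic and $df(v)=0$.

The smooth fibres are Lagrangian, so the holomorphic $L$-valued $1$-form $\iota_v\sigma$ vanishes on their tangent spaces. They are also compact and connected. Therefore $\iota_v\sigma=f^*\beta$ over the complement of the discriminant $\Sigma\subset\PP^n$, where $\beta$ is a section of $\Omega^1_{\PP^n}(1)$ on $\PP^n\setminus\Sigma$.

We check that $\beta$ extends. Near a general point of a divisorial component of $\Sigma$ and a suitable point above it, there are coordinates in which $\Sigma=\{w_1=0\}$ and $f=(z_1^m,z_2,\dots,z_n)$. Write $\beta=\sum\beta_i\,dw_i$. The functions $z_1^{m-1}(\beta_1\circ f)$ and $\beta_i\circ f$ for $i\geq2$ are holomorphic. So the Laurent series of the $\beta_i$ contain no negative power of $w_1$. By Hartogs' theorem, $\beta$ extends to an element of $H^0(\PP^n,\Omega^1_{\PP^n}(1))=0$. Thus $v=0$.
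\end{proof}

\begin{lemma}\label{open}
Let $L$ be an isotropic line bundle on $X$ with $V_{\reg}\neq\emptyset$. Then $\Def(X,L)\setminus V_{\reg}$ is a proper closed analytic subset.
\end{lemma}

\begin{proof}
We use Grauert's semicontinuity and base change theorems \cite[Chapter III]{BS76}. The set where $h^0(L_t)$ is minimal is Zariski open and dense. On this set $\pi_*\fL$ is locally free with fibres $H^0(L_t)$. Remove from it the image of the support of the cokernel of $\pi^*\pi_*\fL\to\fL$. What remains is the Zariski open set
\[
U=\{t \;;\; h^0(L_t)\text{ is minimal and }|L_t|\text{ is free}\}.
\]
Let $t_0\in V_{\reg}$. By Lemma \ref{vanishing}, all sections of $L_{t_0}$ extend to nearby fibres, so $h^0(L_t)=n+1$ near $t_0$. Hence the minimal value is $n+1$, and $V_{\reg}\subset U$.

Conversely, consider the proper morphism $\pi^{-1}(U)\to\PP(\pi_*\fL|_U)$ of connected manifolds. It is a submersion along a smooth fibre of $X_{t_0}\to\PP^n$, so its nearby fibres are nonempty and connected. By $(*)$ all its fibres are. Lemma \ref{dimension} (2) now gives $U\subset V_{\reg}$.
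\end{proof}

To pass to a limit we need the basic existence theorem for cycle spaces.

\begin{theorem}[\cite{Bar75}]\label{barlet}
The compact effective $n$-cycles of a complex manifold $M$ form a reduced complex space $\mathrm{Cyc}_n(M)$ with the following property. Let $S$ be a connected complex manifold and $G\subset S\times M$ an irreducible analytic subset. Suppose that $G\to S$ is proper and surjective, with fibres $G(s)$ of pure dimension $n$. Then there is a holomorphic map $c:S\to\mathrm{Cyc}_n(M)$ such that $c(s)$ has support $G(s)$ for every $s$.
\end{theorem}

The following proposition is the heart of the proof.

\begin{prop}\label{limit}
Let $\pi:\fX\to\Delta$ be a smooth proper family of irreducible symplectic manifolds over a disc with coordinate $t$, and let $\fL$ be a line bundle on $\fX$. Suppose that $L_t$ defines a Lagrangian fibration over $\PP^n$ for every $t\neq0$, and that $L_0$ is nef. Then $L_0$ defines a Lagrangian fibration over $\PP^n$.
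\end{prop}

\begin{proof}
Note that $L_0$ is nontrivial and isotropic, since the other $L_t$ are. The sheaf $\pi_*\fL$ is torsion free of rank $n+1$, so it has a basis $s_0,\dots,s_n$. These sections are linearly independent on every fibre $X_{t_0}$, because a section vanishing on $X_{t_0}$ is divisible by $t-t_0$. Over $\Delta^*=\Delta\setminus\{0\}$ they define the family of fibrations
\[
f:\fX^*=\fX\setminus X_0\longrightarrow\PP^n\times\Delta^* .
\]
It is enough to show that the $s_i$ have no common zero on $X_0$. For then $f$ extends to $\fX\to\PP^n\times\Delta$, and we conclude by $(*)$ and Lemma \ref{dimension} (2).

Let $R\subset\fX\times_\Delta\fX$ be the closure of
\[
R^*=\{(x,y)\in\fX^*\times\fX^* \;;\; f(x)=f(y)\}.
\]
It is analytic, since $R^*$ is the part with $t\neq0$ of the analytic set defined by the equations $s_i(x)s_j(y)=s_j(x)s_i(y)$. By Lemma \ref{dimension} (2), $f$ is equidimensional and hence open. So the pairs lying on smooth fibres are dense in $R^*$, and they form a connected manifold. Thus $R$ is irreducible of dimension $3n+1$. It contains the diagonal. We put $R(x)=\{y \;;\; (x,y)\in R\}$ and proceed in four steps.

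\begin{claim}\label{equi}
The set $R(x)$ has pure dimension $n$ for every $x\in\fX$.
\end{claim}

\begin{proof}
Since $\dim R-\dim\fX=n$, every component of $R(x)$ has dimension at least $n$. We need the opposite bound for $x\in X_0$. Let $\tilde R$ be the normalization of $R$, with projections $p_1,p_2:\tilde R\to\fX$. The fibres of $p_1$ are connected by $(*)$, and $p_2$ is finite on each of them.

The ratio $\tau=p_1^*s_i/p_2^*s_i$ does not depend on $i$. It is a meromorphic section of $p_1^*\fL\otimes p_2^*\fL^{-1}$, with neither zeros nor poles where $t\neq0$. Let $E$ run over the finitely many components of $\{t=0\}\subset\tilde R$, and choose integers $a$ and $m>0$ with
\[
\frac am=\max_E\frac{-\operatorname{ord}_E\tau}{\operatorname{ord}_Et}.
\]
By normality $\psi=t^a\tau^m$ is holomorphic, and it does not vanish identically on $\{t=0\}$.

Fix $x\in X_0$. We show that $\psi$ vanishes everywhere or nowhere on $p_1^{-1}(x)$. Let $Z$ be an irreducible component of this fibre, of dimension $d\geq1$. Then $\psi|_Z$ is a section of $p_2^*L_0^{-m}$. If it is not identically zero, then for a K\"ahler class $\omega$ on $X_0$ we have
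\[
\int_{\operatorname{div}(\psi|_Z)}p_2^*\omega^{d-1}=-m\int_Zp_2^*\bigl(c_1(L_0)\,\omega^{d-1}\bigr)\leq0,
\]
because $L_0$ is nef. So $\psi|_Z$ has no zero. The assertion follows, since $p_1^{-1}(x)$ is connected.

Next choose points $x_k\in\fX^*$ tending to $x$, and points $r_k\in\tilde R$ above $(x_k,x_k)$. After passing to a subsequence, $r_k$ tends to a point $r$ above $(x,x)$. Above the diagonal, $p_1^*\fL\otimes p_2^*\fL^{-1}$ is canonically trivial and $\tau(r_k)=1$. Hence
\[
\psi(r)=\lim_k t(x_k)^a ,
\]
and in particular $a\geq0$. If $a>0$, then $\psi$ vanishes at $r$, hence on $p_1^{-1}(x)$. As $x\in X_0$ is arbitrary, $\psi$ then vanishes on all of $\{t=0\}$, a contradiction. So $a=0$, and $\psi$ has no zero on $p_1^{-1}(x)$. Thus $p_2^*L_0^{m}$ is trivial on this fibre, and Lemma \ref{dimension} (1) gives $\dim R(x)\leq n$.
\end{proof}

\begin{claim}\label{quotient}
There are a normal space $\fB$, proper over $\Delta$, and a proper morphism $g:\fX\to\fB$ over $\Delta$ which coincides with $f$ over $\Delta^*$, satisfies $g_*\OO_\fX=\OO_\fB$, and has fibres of pure dimension $n$.
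\end{claim}

\begin{proof}
By Claim \ref{equi} and Theorem \ref{barlet}, there is a holomorphic map $c:\fX\to\mathrm{Cyc}_n(\fX)$ such that $c(x)$ has support $R(x)$. Let $g:\fX\to\fB$ be the connected part of the Stein factorization of the proper map $(c,\pi)$. If $g(y)=g(x)$, then $y\in R(y)=R(x)$. So the fibre of $g$ through $x$ lies in $R(x)$ and has dimension at most $n$.

On a fibre $F$ of $f$, the map $c$ takes values in the countable set of cycles with support $F$. It is therefore constant on $F$. Thus $f$ and $g$ have the same fibres in $\fX^*$. Both push the structure sheaf forward to the structure sheaf, so they coincide there. In particular $\dim\fB=n+1$, and the fibres of $g$ have pure dimension $n$.
\end{proof}

\begin{claim}\label{smooth}
The space $\fB$ is a manifold and $\fB\to\Delta$ is a submersion.
\end{claim}

\begin{proof}
Let $x\in X_0$ and $b=g(x)$. Choose coordinates $(z_1,\dots,z_{2n},t)$ centred at $x$. The fibre $g^{-1}(b)\subset X_0$ has dimension $n$. So after a linear change of the $z_i$, its intersection with the slice
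\[
S=\{z_{n+1}=\dots=z_{2n}=0\}
\]
has $x$ as an isolated point. Then $\OO_{\fB,b}\to\OO_{S,x}$ is a finite map of domains of dimension $n+1$, hence injective. Let $e$ be the degree of the extension of fraction fields. Since $\OO_{\fB,b}$ is normal, the trace maps $\OO_{S,x}$ into $\OO_{\fB,b}$. Put
\[
\xi(\varphi)=\frac1e\operatorname{Tr}\Bigl(\frac{\partial(\varphi\circ g|_S)}{\partial t}\Bigr),\qquad\varphi\in\OO_{\fB,b}.
\]
The trace is $\OO_{\fB,b}$-linear, so $\xi$ is a derivation of $\OO_{\fB,b}$, and $\xi(t)=1$.

In a local embedding of $\fB$, the derivation $\xi$ lifts to a holomorphic vector field which preserves the ideal of $\fB$. Its flow for a small time $\varepsilon\neq0$ preserves $\fB$ and changes $t$ into $t+\varepsilon$. It therefore identifies the germ of $\fB\to\Delta$ at $b$ with the germ of $\PP^n\times\Delta^*\to\Delta^*$ at a point above $\varepsilon$.
\end{proof}

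\begin{claim}\label{free}
The sections $s_0,\dots,s_n$ have no common zero on $X_0$.
\end{claim}

\begin{proof}
Let $B_0$ be the central fibre of $\fB$. The divisor of $s_0$ does not contain $X_0$. Its image $H$ under $g$ is therefore the closure of $(\text{hyperplane})\times\Delta^*$, a prime divisor on the manifold $\fB$. The divisors $g^*H$ and $\operatorname{div}(s_0)$ agree on $\fX^*$ and neither contains $X_0$, so they are equal. Thus $\fL\cong g^*\OO(H)$. The $s_i$ descend to sections of $\OO(H)$ which are linearly independent on $B_0$.

Put $h=c_1(\OO(H)|_{B_0})$. By Claim \ref{smooth} and Ehresmann's theorem,
\[
H^*(B_0,\mathbb Z)=\mathbb Z[h]/(h^{n+1}).
\]
So an irreducible subvariety $W\subset B_0$ of codimension $k$ has class $d_Wh^k$ with $d_W\in\mathbb Z$. The map $X_0\to B_0$ is an equidimensional map of manifolds, hence flat. Therefore $d_W\,c_1(L_0)^k$ is the class of a nonzero effective cycle on the K\"ahler manifold $X_0$. As $L_0$ is nef, it follows that $d_W\geq1$.

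For $0\leq j\leq n$, let $W_j\subset B_0$ be the complex subspace $s_0=\dots=s_{j-1}=0$. We show by induction that $W_j$ is reduced and irreducible of codimension $j$, and that $s_j,\dots,s_n$ are linearly independent on it. This holds for $W_0=B_0$. Suppose that it holds for some $j<n$. Then $W_{j+1}$ is a complete intersection of class $h^{j+1}$. Since all $d_W\geq1$, it has exactly one component, of multiplicity one. Being Cohen--Macaulay, it is reduced. If a linear combination of $s_{j+1},\dots,s_n$ vanishes on $W_{j+1}$, then its quotient by $s_j$ is holomorphic on $W_j$, hence constant. So the combination is trivial, and the induction is complete.

In particular, $W_n$ is a single point, and $s_n$ does not vanish there.
\end{proof}

As noted at the outset, Claim \ref{free} proves Proposition \ref{limit}.
\end{proof}

\begin{remark}
Claim \ref{smooth} is what gives freeness of $|L_0|$ itself, and not only of a multiple. The Hilbert function of the section ring does not detect this formally. For $n\geq2$, take a nondegenerate quadratic form $Q(x_0,\dots,x_n)$ and a variable $y$ of degree two. The normal graded ring $\mathbb C[x_0,\dots,x_n,y]/(Q)$ has the Hilbert function of $\PP^n$, but its elements of degree one have a common zero.
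\end{remark}

It remains to combine these results with those of Section 2.

\begin{proof}[Proof of Theorem \ref{main}]
We first show that (2) holds for every isotropic pair with $V_{\reg}\neq\emptyset$. By Lemma \ref{open}, the complement of $V_{\reg}$ is a proper analytic subset of a polydisc, so it lies in a hypersurface. Every point $t$ is then the centre of a small disc whose other points lie in $V_{\reg}$. If $L_t$ is nef, Proposition \ref{limit} gives $t\in V_{\reg}$. Conversely, $L_t$ is nef for $t\in V_{\reg}$.

Now let $t\in V$. Then $(X_t,L_t)$ is bimeromorphic to a pair $(X',L')$ such that $L'$ defines a Lagrangian fibration over $\PP^n$. As $L'$ is nef, we have $t\in\Def(X,L)_{\mov}$. The locus $V'_{\reg}\subset\Def(X',L')$ is open and dense by Lemma \ref{open}. Proposition \ref{transfer}, applied to $(X_t,L_t)$ and $(X',L')$, shows that $V_{\reg}\neq\emptyset$. This proves (2) and the inclusion $V\subset\Def(X,L)_{\mov}$.

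Finally let $t\in\Def(X,L)_{\mov}$. If $L_t$ is nef, then $t\in V_{\reg}\subset V$. Otherwise $X_t$ is projective by Lemma \ref{cones} (2). Moreover $L_t$ is effective, by semicontinuity and the density of $V_{\reg}$. By Theorem \ref{mz}, $(X_t,L_t)$ is birational to a pair $(X',L')$ with $L'$ nef. Since $V_{\reg}$ is open and dense, Proposition \ref{transfer} shows that the locus $V'_{\reg}$ of this pair is not empty. By the first paragraph, $L'$ defines a Lagrangian fibration over $\PP^n$. Hence $t\in V$, which proves (1).
\end{proof}

\end{document}
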